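\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Sta}[Thm]{Statement}

\begin{document}
\title[Fibering permanence for coarse coherence]{Fibering permanence for coarse coherence:\\ a counterexample and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main permanence theorem of Goldfarb and Grossman asserts that a metric space is coarsely coherent if it fibers over a coarsely coherent base with coarsely coherent fibers. We show that this statement is false, so it has no proof at full strength. We construct a space with finite balls and a $1$-Lipschitz map to the positive integers whose coarse fibers form coarsely coherent families over every ring. The space itself is not coarsely coherent over $\mathbb{Z}$, or over any ring in which $2$ is not invertible.

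We also give a short proof that the conclusion does hold, for every ring and every coarsely coherent base, when the fibers have straight finite decomposition complexity.
\end{abstract}

\maketitle

\section{Precursors of fibering permanence}

Let $R$ be a ring. Given a map of $R$-modules whose generators are spread over a metric space, one can ask whether its kernel is generated by elements of uniformly bounded support. For modules over a group ring this question governs the existence of resolutions of finite type, which Waldhausen \cite{W} obtained from coherence of the ring.

Carlsson and Goldfarb \cite{CG} answered the question positively, for a natural class of maps, over groups of finite asymptotic dimension. Goldfarb \cite{G} extended the answer to spaces with straight finite decomposition complexity (sFDC), a property due to Dranishnikov and Zarichnyi \cite{DZ}. Goldfarb and Grossman \cite{GG} then called a space \emph{coarsely coherent} if the answer is always positive, and studied the permanence properties of this notion in the sense of Guentner \cite{Gue}. Their main result is fibering permanence, \cite[Theorem 2.12]{GG}. It is restated in \cite[Theorem 4.1(4)]{GG2}.

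The published proof has two steps.

(1) Coherence of the base writes a kernel element as a sum of kernel elements supported on coarse fibers. This step is correct, and we use it below.

(2) The given map is restricted to each coarse fiber, and coherence of the fibers is applied to the restrictions. This requires the restrictions to be bicontrolled, which they need not be; see Example \ref{E:gap}. A related difficulty in restricting filtered modules to subspaces is handled in \cite{CG2} by means of gradings.

\medskip

\textbf{The goal and structure of the paper.}
This paper began as an attempt to simplify the proof of fibering permanence. That cannot be done at full strength: step (2) cannot be repaired, because the theorem is false. We prove this, and we prove a corrected theorem with a stronger assumption on the fibers.

Section 2 gives the definitions and states both results. Section 3 proves the corrected theorem, using the methods of \cite{G} and step (1) above. Section 4 constructs a sheaf on a projective space. Its analysis uses iterated Steenrod squares as a refinement of the Lusternik--Schnirelmann argument for families of cuts, an idea found in a different setting in Guth \cite{Guth}. Section 5 assembles these sheaves into the counterexample by a mapping telescope. The only outside results used in the proofs are standard facts of algebraic topology \cite{H}.

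The counterexample does not address rings in which $2$ is invertible, or spaces of bounded geometry. In particular, it does not refute the statements about groups in \cite{GG}, although those deduced from fibering permanence now need another proof.

\section{Definitions and the main theorems}

Write $x[r]$ for the closed ball of radius $r$ about $x$, and $S[r]$ for the union of the balls $x[r]$ with $x\in S$. A collection of subsets is \emph{$r$-disjoint} if points in different members are more than $r$ apart. The next two definitions are those of \cite{GG}, with the term ``split'' taken from \cite{G}.

\begin{Def}
An \emph{$X$-filtered module} is an $R$-module $F$ with submodules $F(S)$, $S\subset X$, which increase with $S$ and satisfy $F(\emptyset)=0$ and $F(X)=F$. It is
\begin{enumerate}
\item \emph{$D$-lean} if $F(S)\subset\sum_{x\in S}F(x[D])$ for all $S$;
\item \emph{$\delta$-scattered} if $F=\sum_{x\in X}F(x[\delta])$;
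\item \emph{$d$-insular} if $F(S)\cap F(U)\subset F(S[d]\cap U[d])$ for all $S,U$;
\item \emph{$c$-split} if $F(S\cup U)\subset F(S[c])+F(U[c])$ for all $S,U$.
\end{enumerate}
A homomorphism $f\colon F\to F'$ is \emph{$b$-bicontrolled} if, for all $S$,
\[
fF(S)\subset F'(S[b])\quad\text{and}\quad f(F)\cap F'(S)\subset fF(S[b]).
\]
We omit the constant when only its existence matters.
\end{Def}

\begin{Def}[Coarse Coherence]
By a \emph{test sequence} over $X$ we mean an exact sequence of $X$-filtered modules
\[
0\to E'\xrightarrow{\ f\ }E\xrightarrow{\ g\ }E''\to0
\]
with $f$ and $g$ bicontrolled, $E$ lean and $E''$ insular. The space $X$ is \emph{coarsely coherent} over $R$ if $E'$ is scattered in every test sequence. A family of spaces is coarsely coherent if its disjoint union is, with distinct members placed at infinite distance.
\end{Def}

For a test sequence we put $K=\ker g$ and $K(S)=K\cap E(S)$. Since $f$ is injective and bicontrolled, $E'$ is scattered exactly when $K$ is.

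A map $\pi\colon X\to Y$ is \emph{uniformly expansive} if $\dist(\pi x,\pi x')\le\phi(\dist(x,x'))$ for some nondecreasing function $\phi$. Its \emph{coarse fibers of radius $r$} are the subspaces $\pi^{-1}(y[r])$, $y\in Y$. Here is the assertion of \cite[Theorem 2.12]{GG}.

\begin{Sta}[Fibering Permanence]\label{S:fib}
Suppose $\pi\colon X\to Y$ is uniformly expansive, $Y$ is coarsely coherent, and for each $r>0$ the family of coarse fibers of radius $r$ is coarsely coherent. Then $X$ is coarsely coherent.
\end{Sta}

\begin{Thm}[Failure of Fibering Permanence]\label{T:main}
There are a metric space $X$ with finite balls and a $1$-Lipschitz map $\pi\colon X\to\mathbb{N}=\{1,2,\dots\}$ with the following properties.
\begin{enumerate}
\item Over every ring, $\mathbb{N}$ is coarsely coherent, and so is the family of coarse fibers of each radius.
\item If $2$ is not invertible in $R$, then $X$ is not coarsely coherent over $R$. This is witnessed by a test sequence in which $E$ is also insular and all three modules are finitely generated over bounded sets.
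\end{enumerate}
\end{Thm}

Thus Statement \ref{S:fib} fails whether coarse coherence is required over all rings or only over $\mathbb{Z}$.

\begin{Def}
A family $\mathcal{V}_0$ has \emph{sFDC} if for all numbers $0<R_1\le R_2\le\cdots$ there are families of subspaces $\mathcal{V}_1,\dots,\mathcal{V}_n$ such that each member of $\mathcal{V}_{i-1}$ is the union of two $R_i$-disjoint collections of members of $\mathcal{V}_i$, and the members of $\mathcal{V}_n$ have uniformly bounded diameter.
\end{Def}

\begin{Thm}[Fibering Permanence with sFDC Fibers]\label{T:true}
Suppose $\pi\colon X\to Y$ is uniformly expansive, $Y$ is coarsely coherent over $R$, and for each $r>0$ the family of coarse fibers of radius $r$ has sFDC. Then $X$ is coarsely coherent over $R$.
\end{Thm}

\section{Permanence with sFDC fibers and applications}

The following lemma combines Propositions 2.3 and 2.4 of \cite{G}. We include its proof. It allows infinite distances.

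\begin{Lem}\label{L:cut}
In a test sequence, let $E$ be $D$-lean, $g$ be $b$-bicontrolled and $E''$ be $d$-insular. Fix $c>D+2b+d$. If $S$ is the union of two $4c$-disjoint collections of sets $S_i$, then
\[
K(S)\subset\sum\nolimits_i K(S_i[2c]).
\]
\end{Lem}

\begin{proof}
Let $U$ and $U'$ be the unions of the two collections, and let $k\in K(S)$. By leanness, $k=e+e'$ with $e\in E(U[D])$ and $e'\in E(U'[D])$. By insularity, $g(e)=-g(e')$ lies in $E''(U[D+b+d]\cap U'[D+b+d])$. It therefore has a preimage $e_0\in E(U[c]\cap U'[c])$, and
\[
k=(e-e_0)+(e'+e_0)\in K(U[c])+K(U'[c]).
\]

The set $U[c]$ is the union of $2c$-disjoint sets $U_i=S_i[c]$. Write an element of $K(U[c])$ as a finite sum $\sum e_i$ with $e_i\in E(U_i[D])$. Then
\[
g(e_i)=-\sum_{l\ne i}g(e_l)\in E''\Big(U_i[c]\cap\bigcup_{l\neq i}U_l[c]\Big)=E''(\emptyset)=0.
\]
So $e_i\in K(S_i[2c])$. The same argument applies to $U'$.
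\end{proof}

\begin{proof}[Proof of Theorem \ref{T:true}]
Take a test sequence over $X$, and filter its terms over $Y$ by $S\mapsto F(\pi^{-1}S)$. Since $(\pi^{-1}S)[a]\subset\pi^{-1}(S[\phi(a)])$ for all $a$, the result is a test sequence over $Y$. Hence, for some $r>0$,
\[
K=\sum_{y\in Y}K(\pi^{-1}(y[r])).
\]
Decompose the family $\mathcal{V}_0$ of these fibers using $R_i=4ic$. If $A\in\mathcal{V}_{i-1}$ is decomposed into sets $A'\in\mathcal{V}_i$, then the sets $A'[2(i-1)c]$ form two $4c$-disjoint collections. Lemma \ref{L:cut}, applied in $X$, gives
\[
K(A[2(i-1)c])\subset\sum\nolimits_{A'}K(A'[2ic]).
\]
After $n$ steps, $K$ is a sum of modules $K(A[2nc])$ with $A\in\mathcal{V}_n$. These sets are uniformly bounded, so $K$ is scattered.
\end{proof}

\begin{Cor}
Let $G$ be a finitely generated group and $N$ a normal subgroup. If $N$ has sFDC in the subspace metric and $G/N$ is coarsely coherent, then $G$ is coarsely coherent.
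\end{Cor}

\begin{proof}
Use the images of the generators of $G$ to metrize $G/N$. The coarse fibers of radius $r$ are then isometric to $N[r]$. To decompose $N[r]$ for the sequence $R_i$, decompose $N$ for the sequence $R_i+2r$ and enlarge every piece by $r$.
\end{proof}

The proof of Theorem \ref{T:true} never restricts the test sequence to a fiber. The proof in \cite{GG} does. For a coarse fiber $A$ it restricts $g$ to $\sum_{x\in A}E(x[D])$ and gives the image the filtration induced from $E''$. The result need not be a test sequence.

\begin{Ex}\label{E:gap}
Let $X=\mathbb{Z}^2$ and $\pi(i,j)=j$. Let $E''$ be free on elements $e_{i,j}$, and let $E$ be free on elements $a_{i,j}$ and $u_{i,j}$. Filter both by placing each generator at $(i,j)$, so that $D=0$. The surjection
\[
g(a_{i,j})=e_{i,j},\qquad g(u_{i,j})=e_{i+1,j+1}-e_{i,j+1}
\]
is bicontrolled. Let $A=\pi^{-1}[-r,r]$ for an integer $r\ge0$. The element $e_{n,r+1}-e_{0,r+1}$ lies in $gE(A)$ and is supported at two points. Each of its preimages in $E(A)$ involves all of $u_{0,r},\dots,u_{n-1,r}$. As $n$ is arbitrary, $g\colon E(A)\to gE(A)$ is not bicontrolled.
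\end{Ex}

\section{Sheaves on projective spaces}

From now on, vector spaces, tensor products and cohomology are over $\F=\F_2$.

A \emph{sheaf} $\mathcal{S}$ on a finite simplicial complex $B$ consists of vector spaces $\mathcal{S}(\sigma)$ and compatible restriction maps $\mathcal{S}(\sigma)\to\mathcal{S}(\tau)$ for simplices $\sigma\subset\tau$. Its $p$-cochains are $\bigoplus_{\dim\sigma=p}\mathcal{S}(\sigma)$, with the usual coboundary $\partial$. A \emph{section} is a $0$-cocycle; it has a well-defined value on every simplex. Tensor products are taken simplex by simplex. Two vertices are \emph{neighbors} if they are equal or span an edge.

The sheaf below has a cutoff function for every set of vertices. Nevertheless its $m$-th tensor power has no partition of unity with small supports.

\begin{Prop}\label{P:sheaf}
Let $m\ge1$ and $n\ge2^{2^m}$, and let $B$ be any triangulation of $\RP^n$, with vertex set $V$. There is a sheaf $\cL$ of finite dimensional spaces on $B$, with a section $1$, such that the following hold.
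\begin{enumerate}
\item For each $A\subset V$ there is a section $\chi_A$ which equals $1$ at the vertices of $A$ and vanishes at the vertices with no neighbor in $A$.
\item There is a linear functional $\varphi$ on the sections of $\cL^{\otimes m}$ with $\varphi(1^{\otimes m})=1$, such that $\varphi(s)=0$ whenever the vertices where $s$ is nonzero span a subcomplex lying in an affine chart.
\end{enumerate}
\end{Prop}

We use the following properties of the Steenrod squares $\Sq^i$ \cite[Section 4.L]{H}. They are natural additive operations of degree $i$ on the cohomology of pairs. They commute with suspension isomorphisms and connecting homomorphisms. For a class $y$ of degree $p$, one has $\Sq^py=y^2$ and $\Sq^iy=0$ for $i>p$.

\begin{proof}
\emph{Step 1: the sheaf.}
List the subsets of $V$ as $A_1,\dots,A_\nu$. Let $B_u^+$ be the union of the closed simplices with a vertex in $A_u$, and let $B_u^-$ be the union of those with no vertex in $A_u$. These two subcomplexes cover $B$. Put $B_u^0=B_u^+\cap B_u^-$.

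Let $\Gamma$ be the graph with vertices $0,\dots,\nu$ and two edges $e_u^+$, $e_u^-$ from $u-1$ to $u$ for each $u$. For a simplex $\sigma$, let $\Gamma_\sigma$ consist of all the vertices and of those edges $e_u^\pm$ for which $\sigma\subset B_u^\pm$. This graph is connected, and $\Gamma_\tau\subset\Gamma_\sigma$ for $\sigma\subset\tau$. Define
\[
\cL(\sigma)=H^1(\Gamma_\sigma,\{0,\nu\}).
\]
The pair has no other cohomology.

The cochain dual to $e_u^\pm$ defines a section $\chi_u^\pm$, which vanishes on simplices not contained in $B_u^\pm$. The sum $\chi_u^++\chi_u^-$ is the pullback of the generator of $H^1([0,\nu],\{0,\nu\})$ under the projection $\Gamma\to[0,\nu]$. It is therefore independent of $u$, and we call it $1$. Then $\chi_{A_u}=\chi_u^+$ satisfies (1).

\emph{Step 2: an exact sequence.}
For a subcomplex $G\subset B$ and $k\ge0$, set
\[
W_k(G)=\bigcup_{\sigma\subset G}\sigma\times\Gamma_\sigma^k.
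\]
Let $\dot W_k(G)$ be the subspace where at least one graph coordinate is $0$ or $\nu$, and put
\[
M_k^p(G)=H^{p+k}(W_k(G),\dot W_k(G)).
\]
The relative cellular cochains form a double complex. Its column over $\sigma$ has cohomology $\cL(\sigma)^{\otimes k}$, concentrated in degree $k$. Hence
\[
M_k^p(G)=H^p(G;\cL^{\otimes k}),
\]
and the Steenrod squares act on these groups. Let $\iota\colon M_{k-1}^p(G)\to M_k^p(G)$ be induced by tensoring with $1$. It is the suspension isomorphism followed by pullback along $W_k(G)\to W_{k-1}(G)\times[0,\nu]$.

For each $u$ with $\sigma\subset B_u^0$, attach a disc to $\Gamma_\sigma$ along $e_u^+\cup e_u^-$. The resulting complex $\widehat\Gamma_\sigma$ is contractible. Put
\[
\widehat W=\bigcup_{\sigma\subset G}\sigma\times\Gamma_\sigma^{k-1}\times\widehat\Gamma_\sigma,
\]
and let $\widehat W^{\bullet}$ be the subspace where one of the last $k$ coordinates is $0$ or $\nu$. The projection extends to $\widehat W\to W_{k-1}(G)\times[0,\nu]$. It is an isomorphism on relative cohomology, since it is so on each column of the double complex. Inspection of cells gives
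\[
\widehat W/(W_k(G)\cup\widehat W^{\bullet})=\bigvee_u\Sigma^2\big(W_{k-1}(G\cap B_u^0)/\dot W_{k-1}(G\cap B_u^0)\big),
\]
where collapsing the empty set adds a base point. So the triple $(\widehat W,\,W_k(G)\cup\widehat W^\bullet,\,\widehat W^\bullet)$ yields an exact sequence
\[
\bigoplus_uM_{k-1}^{p-1}(G\cap B_u^0)\xrightarrow{\alpha}M_{k-1}^p(G)\xrightarrow{\iota}M_k^p(G)\xrightarrow{\beta}\bigoplus_uM_{k-1}^p(G\cap B_u^0)
\]
whose maps commute with every $\Sq^i$.

\emph{Step 3: the generator survives.}
For $y\in M_k^p(G)$ define
\[
\Phi y=\Sq^{p+1}y,\qquad\Psi y=\Sq^py.
\]
Both operations commute with $\iota$ and $\beta$. Since $\alpha$ raises $p$ by one, $\Psi\alpha=\alpha\Phi$.

We claim that the iterate $\Phi^{2^k}$ vanishes on $M_k^*(G)$ for every $G$. For $k=0$ this holds because $M_0^p(G)=H^p(G)$. For $k\ge1$, induction gives $\beta\Phi^{2^{k-1}}y=0$. So $\Phi^{2^{k-1}}y=\iota y'$ for some $y'$, and $\Phi^{2^k}y=\iota\Phi^{2^{k-1}}y'=0$.

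Consequently, if $y\in M_{k-1}^*(B)$ and $\iota y=0$, then $y=\alpha z$ for some $z$, and
\[
\Psi^{2^{k-1}}y=\alpha\Phi^{2^{k-1}}z=0.
\]
Let $\omega$ generate $M_0^1(B)=H^1(\RP^n)$, and suppose $\iota^m\omega=0$. Applying the last observation for $k=m,m-1,\dots,1$ gives $\Psi^{2^m-1}\omega=0$. But this class is the cup power of $\omega$ with exponent $2^{2^m-1}\le n$, which is nonzero. Therefore $\iota^m\omega\ne0$.

\emph{Step 4: the functional.}
For a section $s$ of $\cL^{\otimes m}$, let $\omega\cdot s\in H^1(B;\cL^{\otimes m})$ be the class of the cocycle $e\mapsto\xi(e)s(e)$, where $\xi$ is any simplicial cocycle representing $\omega$. Then $\omega\cdot1^{\otimes m}=\iota^m\omega\neq0$. Choose a functional $\gamma$ with $\gamma(\iota^m\omega)=1$, and put $\varphi(s)=\gamma(\omega\cdot s)$.

Let $G$ be the subcomplex spanned by the vertices where $s$ is nonzero. Then $s$ vanishes on every edge outside $G$. If $G$ lies in an affine chart, then $\omega|_G=0$, so $\xi$ can be chosen to vanish on $G$. Hence $\omega\cdot s=0$.
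\end{proof}

\section{Failure of fibering permanence}

Think of the base $\mathbb{N}$ as time. At each time the space is a product of two triangulated projective spaces. One of them shrinks to bounded size and is discarded, while the other grows. Over a bounded time interval, finitely many applications of Lemma \ref{L:cut} produce small pieces. In the whole space, each cut may push a kernel element forward in time, and one factor is always large.

\subsection*{The space}

We choose the following data for $j=1,2,\dots$ in turn.
\begin{itemize}
\item Put $k_1=1$, and $k_j=|V_{j-1}|$ for $j>1$. Put $m_j=4jk_j$ and $n_j=2^{2^{m_j}}$.
\item Embed $\RP^{n_j}$ in a cube $[0,1]^{N_j}$, with the supremum norm $|\cdot|$.
\item Take $\lambda_j\ge1+2(N_1+\dots+N_j)$ so large that every subset of $\RP^{n_j}$ of diameter at most $3/\lambda_j$ lies in an affine chart.
\item Take a triangulation $B_j$ of $\RP^{n_j}$ whose simplices have diameter at most $\lambda_j^{-2j}$. Let $V_j$ be its vertex set.
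\end{itemize}

Say that $t\in\mathbb{N}$ is in \emph{stage $j$} if $j^2\le t<(j+1)^2$. In that case put
\[
X_t=\{t\}\times V_j\times V_{j+1}.
\]
Let $X=\bigsqcup_tX_t$, and let $\pi\colon X\to\mathbb{N}$ be the first coordinate. For $x\in X_t$, write $x_j$ and $x_{j+1}$ for its other two coordinates, and set $x_i=0\in[0,1]^{N_i}$ for all other $i$.

The size of the $i$-th factor at time $t$ will be governed by
\[
h_i(t)=\max\{0,\ 2i-|t-i^2-1|\}.
\]
This function is $1$-Lipschitz, is at most $2i$, and vanishes unless $(i-1)^2<t<(i+1)^2$. In stage $j$ we have $h_j(t)+h_{j+1}(t)\ge2j-1$, so
\begin{equation}\label{e:large}
\max\{h_j(t),h_{j+1}(t)\}\ge j.
\end{equation}

For $x,x'\in X$, put $w_i=\lambda_i^{-h_i(\pi x)}$ and $w_i'=\lambda_i^{-h_i(\pi x')}$, and define
\[
\dist_i(x,x')=\log_{\lambda_i}\frac{|x_i-x_i'|+\max\{w_i,w_i'\}}{\min\{w_i,w_i'\}}
=\sup_{z\in\mathbb{R}^{N_i}}\left|\log_{\lambda_i}\frac{|x_i-z|+w_i}{|x_i'-z|+w_i'}\right|.
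\]
This is a rescaled variant of the hyperbolic metric on an upper half-space. The supremum is attained at $z=x_i$ or $z=x_i'$, and the second expression shows that $\dist_i$ is a pseudometric. For given $x,x'$ it vanishes for almost all $i$. So
\[
\dist(x,x')=\max\{|\pi x-\pi x'|,\ \max\nolimits_i\dist_i(x,x')\}
\]
is a metric on $X$. The map $\pi$ is $1$-Lipschitz and each $X_t$ is finite, so balls are finite. The formula gives three estimates.
\begin{enumerate}
\item[(a)] For all $i$, we have $|x_i-x_i'|\le\lambda_i^{\dist(x,x')-h_i(\pi x)}$.
\item[(b)] Two points of $X_t$ whose corresponding coordinates are neighbors are at distance at most $1$. Indeed, $|x_i-x_i'|\le\lambda_i^{-2i}\le w_i$.
\item[(c)] Points of $X_t$ and $X_{t+1}$ which agree in the factors present at both times are at distance at most $2$. Indeed, a factor present at only one of these times has $h_i\le1$ at both.
\end{enumerate}

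\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Over $\mathbb{N}$, apply Lemma \ref{L:cut} to the partition by consecutive half-open intervals of length $4c$, colored alternately. This shows that $\mathbb{N}$ is coarsely coherent.

Now take a test sequence over the disjoint union of the coarse fibers of radius $r$. By Lemma \ref{L:cut}, $K$ is the sum of the modules $K(A)$ over the fibers $A=\pi^{-1}(y[r])$. Fix one fiber $A$, and put
\[
\eta_i=\lambda_i^{4c+r-h_i(y)}.
\]
By (a), points of $A$ at distance at most $4c$ satisfy $|x_i-x_i'|\le\eta_i$.

Let $\xi$ be one of the $N_i$ real coordinates of $x_i$. For $S\subset A$ and $l\in\mathbb{Z}$, put $S_l=S\cap\xi^{-1}[l\eta_i,(l+1)\eta_i)$. The sets with $l$ even are $4c$-disjoint, and so are those with $l$ odd. Hence
\[
K(S)\subset\sum\nolimits_lK(S_l[2c]).
\]

Starting with $S=A$, perform this operation once for each real coordinate which is not identically zero on $A$, taking the factors in \emph{decreasing} order of $i$. Just after a coordinate of $x_i$ is cut, its range on each piece has length at most $\eta_i$. At most $N_1+\dots+N_i$ enlargements by $2c$ follow, and each adds at most $2\eta_i$ to this length. So on each final piece $|x_i-x_i'|\le\lambda_i\eta_i$ for all $i$.

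On $A$, the weights $w_i$ lie between $\lambda_i^{-r-h_i(y)}$ and $\lambda_i^{r-h_i(y)}$. Thus on a final piece
\[
\dist_i(x,x')\le\log_{\lambda_i}\big(2\lambda_i^{4c+2r+1}\big)\le4c+2r+2,
\]
and also $|\pi x-\pi x'|\le2r$. These bounds do not depend on $y$, so $K$ is scattered.
\end{proof}

\subsection*{A tower of complexes}

Apply Proposition \ref{P:sheaf} to $B_j$ with $m=m_j$, and call the resulting sheaf and functional $\cL_j$ and $\varphi_j$. A section of a tensor power of $\cL_j$ is regarded as a section of any higher power by tensoring with copies of $1$. In this way $\varphi_j$ is defined on sections of all powers up to $m_j$.

For $0\le a\le4j$, let $C_j(a)$ be the two-term complex of $0$- and $1$-cochains of $\cL_j^{\otimes ak_j}$. Extend $\varphi_j$ linearly to the $0$-cochains of $C_j(4j)$, and by zero to the $1$-cochains. This gives a chain map $C_j(4j)\to\F$. The constant section $1$ gives a chain map $\F\to C_j(0)$.

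For $t$ in stage $j$, let $\partial\colon P_t\to Q_t$ be the part in degrees $0$ and $1$ of
\[
C_j\big(t-(j-1)^2\big)\otimes C_{j+1}\big(t-j^2\big).
\]
Its summands are indexed by pairs consisting of two vertices, or of a vertex and an edge. Choose one endpoint of every edge. Each summand is then \emph{located} at a point of $X_t$. An element is located in $S$ if all its nonzero components are. A linear map has \emph{propagation at most $a$} if it sends elements located in any set $S$ to elements located in $S[a]$. By (b), $\partial$ has propagation at most $1$.

The kernel $Z_t\subset P_t$ of $\partial$ is the tensor product of the two spaces of sections. It contains the element $1_t=1\otimes1$. It carries the functional $\psi_t=\varphi_j\otimes\varphi_{j+1}$, and $\psi_t(1_t)=1$.

Each element
\[
\theta\in H^0(B_j;\cL_j^{\otimes k_j})\otimes H^0(B_{j+1};\cL_{j+1}^{\otimes k_{j+1}})
\]
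defines a chain map $\mu_\theta\colon(P_t\to Q_t)\to(P_{t+1}\to Q_{t+1})$ as follows. First tensor with $\theta$, which raises the parameter $a$ by one in both factors. If $t+1=(j+1)^2$, follow this by
\[
C_j(4j)\otimes C_{j+1}(2j+1)\to C_{j+1}(2j+1)\otimes C_{j+2}(0),\qquad p\otimes p'\mapsto\varphi_j(p)\,p'\otimes1.
\]
By (c), $\mu_\theta$ has propagation at most $2$. Its effect on a summand located at $(t,v,v')$ depends only on the value $\theta(v,v')$, and depends on it linearly. Put $T=\mu_{1\otimes1}$.

\begin{Lem}\label{L:tower}
Let $t$ be in stage $j$.
\begin{enumerate}
\item For each $A\subset X_t$ there is a chain map $T_A$, of propagation at most $2$, which agrees with $T$ on summands located in $A$ and kills summands located outside $A[1]$.
\item On $Z_t$ we have $\psi_{t+1}T=\psi_t$.
\item If $z\in Z_t$ is located in a set of diameter at most $j-1$, then $\psi_t(z)=0$.
\end{enumerate}
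\end{Lem}

\begin{proof}
(1) Regard $A$ as a subset of $V_j\times V_{j+1}$, and put $A_v=\{v':(v,v')\in A\}$. For $I\subset V_j$, define
\[
\rho_I=\bigotimes_{v\in V_j}\rho_{I,v},\qquad
\rho_{I,v}=\begin{cases}\chi_{A_v},&v\in I,\\1-\chi_{A_v},&v\notin I.\end{cases}
\]
Since $k_{j+1}=|V_j|$, these are sections of $\cL_{j+1}^{\otimes k_{j+1}}$, and their sum is $1$. Put $\theta=\sum_I\chi_I\otimes\rho_I$ and $T_A=\mu_\theta$.

Suppose $(v,v')\in A$. Then $\rho_I(v')=0$ unless $v\in I$, and in that case $\chi_I(v)=1$. So $\theta(v,v')=1\otimes1$.

Suppose $\theta(v,v')\ne0$. Then $\chi_I(v)\ne0$ and $\rho_I(v')\ne0$ for some $I$. The first condition gives a neighbor $u\in I$ of $v$. The second gives $\chi_{A_u}(v')\neq0$, so $v'$ has a neighbor $u'\in A_u$. Thus $(u,u')\in A$, and $(t,v,v')\in A[1]$ by (b).

(2) Within a stage, this follows from our convention on tensoring with $1$. At a change of stage it follows from the displayed formula and $\varphi_{j+2}(1)=1$.

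(3) By \eqref{e:large}, choose $i\in\{j,j+1\}$ with $h_i(t)\ge j$. Let $V'\subset V_i$ be the set of $i$-th coordinates of the points where $z$ is nonzero. By (a), $V'$ has diameter at most $1/\lambda_i$. The subcomplex it spans has diameter at most $3/\lambda_i$, so it lies in an affine chart.

The element $z$ lies in the tensor product of the space of sections on $B_i$ vanishing at all vertices outside $V'$ with the space of sections of the other factor. Proposition \ref{P:sheaf}(2) gives $\psi_t(z)=0$.
\end{proof}

\subsection*{The telescope}

For $s\in\mathbb{N}$, put
\[
E^s=\bigoplus_{t\ge s}(P_t\oplus Q_t),
\]
and let $E^s(S)$ consist of the elements located in $S$. Let $K^s\subset E^s$, with the induced filtration, consist of the elements $z=(p_t,q_t)_{t\geq s}$ satisfying
\[
q_t=Tq_{t-1}+\partial p_t\qquad\text{for all }t\ge s.
\]
Here and below, terms with index $s-1$ are zero. For $z\in K^s$, define
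\[
\bar p_t=\sum_{s\le t'\le t}T^{t-t'}p_{t'}.
\]
By induction, $\partial\bar p_t=q_t$.

There are two basic kinds of elements in $K^s$. The elements with all $q_t=0$ form the subspace $\bigoplus_{t\ge s}Z_t$. Also, each $p\in P_t$ with $t\ge s$ gives an element
\[
\ell(p)=p+\partial p-Tp\in P_t\oplus Q_t\oplus P_{t+1},
\]
which lies in $K^s$ because $T$ is a chain map. The map $\ell$ is linear and has propagation at most $2$.

\begin{Lem}\label{L:split}
The filtered module $K^s$ is $8$-split.
\end{Lem}

\begin{proof}
Let $z\in K^s(S\cup U)$. Let $H\subset S\cup U$ be the finite set of points where $z$ is nonzero, and put $H_t=H\cap X_t$. Define
\[
p_t'=p_t+T_{H_{t-1}}\bar p_{t-1}.
\]
By Lemma \ref{L:tower}(1), $p_t'$ is located in $H[3]$. In particular it vanishes for almost all $t$. Since $q_{t-1}$ is located in $H_{t-1}$,
\[
\partial p_t'=\partial p_t+T_{H_{t-1}}q_{t-1}=\partial p_t+Tq_{t-1}=q_t.
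\]
So $z-\sum_t\ell(p'_t)$ has no components in any $Q_t$. It is therefore a finite sum of elements $z_t\in Z_t$ located in $H[5]$. With $A=S[5]\cap X_t$, write
\[
z_t=\ell(z_t)+T_Az_t+(T-T_A)z_t.
\]
The second term lies in $Z_{t+1}$ and is located in $S[8]$. The third lies in $Z_{t+1}$ and is located in $U[7]$, because $T-T_A$ kills the components of $z_t$ located in $S[5]$.

All the remaining terms of $z$ have the form $\ell(p)$ with $p$ located in $S[5]\cup U[5]$. Such a $p$ is the sum of an element located in $S[5]$ and one located in $U[5]$. Hence $\ell(p)\in K^s(S[7])+K^s(U[7])$.
\end{proof}

\begin{Lem}\label{L:ghost}
If $\delta\ge0$ and $s=j^2$ with $j\ge10\delta+5$, then $K^s$ is not $\delta$-scattered.
\end{Lem}

\begin{proof}
Let $z\in K^s$, and let $t$ be later than all the nonzero components of $z$. Then $\partial\bar p_t=q_t=0$ and $\bar p_{t+1}=T\bar p_t$. By Lemma \ref{L:tower}(2), the value
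\[
\psi(z)=\psi_t(\bar p_t)
\]
is independent of such $t$. This defines a linear functional on $K^s$ with $\psi(1_s)=1$.

Suppose $z\ne0$ is located in a ball $x[\delta]$. Take $t$ to be one more than the last time at which $z$ is nonzero. Only powers of $T$ with exponent at most $2\delta+1$ contribute to $\bar p_t$. So $\bar p_t$ is located in $x[5\delta+2]$, a set of diameter at most $10\delta+4\le j-1$. Since $t$ is in stage $j$ or later, Lemma \ref{L:tower}(3) gives $\psi(z)=0$.

Thus $\psi$ vanishes on $\sum_xK^s(x[\delta])$ but not on $K^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Put $E=\bigoplus_sE^s$ and $K=\bigoplus_sK^s$. Let $E''=E/K$, filtered by the images of the $E(S)$. Both maps in
\[
0\to K\to E\xrightarrow{\ g\ }E''\to0
\]
are $0$-bicontrolled, and $E$ is $0$-lean and $0$-insular. Only the summands with $s\le t$ contribute over $X_t$, so all three terms are finite dimensional over bounded sets.

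To see that $E''$ is insular, suppose $g(e)=g(e')$ with $e\in E(S)$ and $e'\in E(U)$. Lemma \ref{L:split} gives $e-e'=k+k'$ with $k\in K(S[8])$ and $k'\in K(U[8])$. Then
\[
e-k=e'+k'\in E(S[8])\cap E(U[8])=E(S[8]\cap U[8]),
\]
and this element maps to $g(e)$. So we have a test sequence over $\F$. If $K$ were $\delta$-scattered, then so would be each filtered direct summand $K^s$, contrary to Lemma \ref{L:ghost}.

Finally, suppose $2$ is not invertible in $R$, and tensor the sequence over $\F$ with the nonzero module $R/2R$. The result is a sequence of filtered $R$-modules, finitely generated over bounded sets. As a sequence of filtered abelian groups it is a direct sum of copies of the original one. It is therefore a test sequence with insular middle term whose kernel is not scattered.
\end{proof}

\end{document}
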